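\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{question}{Question}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\vol}{vol}

\title{\textsc{On density of finite subsets of the torus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge2$, let $k_n(\epsilon)$ be the least $k$ such that every set of $k$ points in $\T^n$ has an $\epsilon$-dense image under $SL(n,\Z)$. The best earlier bound is $\epsilon^{-4n-o(1)}$. We prove that
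$$\epsilon^{-(n+1)}\ll k_n(\epsilon)\le \epsilon^{-\left(n+2+\frac{2}{n-1}\right)-o(1)}.$$
The upper exponent drops to $n+1+\frac1{n-1}$ whenever the Kakeya estimate for tubes holds in $\R^n$, in particular for $n=2,3$. The same bounds hold for all Zariski dense subgroups. If all integer matrices are allowed, we obtain the exponent $n+1+\frac1{n-1}$ unconditionally in every dimension. For sets generating a torsion-free group, the exponent $n+n/2^{n-1}$ suffices.
\end{abstract}

\section{Introduction and Results}

Let a semigroup $\Gamma$ act on a compact metric space. The action has the \emph{Glasner property} if every infinite subset has, for each $\epsilon>0$, an $\epsilon$-dense image. For linear actions on $\T^n=\R^n/\Z^n$, a large finite subset is often enough. This paper is about how large it has to be.

Throughout, $n\ge 2$ and $0<\epsilon<1/2$. We write $|x|$ for the sup norm and $\|x\|$ for the distance from $x$ to the nearest integer vector. A subset of a torus is \emph{$\epsilon$-dense} if every point is within distance $\epsilon$ of it. The constants $C,c,C_i,c_i$, and those implied by $\ll$ and $\asymp$, are positive and depend only on $n$ unless otherwise indicated.

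\subsection{Dense images of arbitrary finite subsets}

\begin{definition}
For a set $\Gamma$ of $n\times n$ integer matrices, $k(\Gamma,\epsilon)$ is the least $k$ such that every $A\subset\T^n$ with $\#A\ge k$ has an $\epsilon$-dense image $\gamma A$ with $\gamma\in\Gamma$. We put $k_n(\epsilon)=k(SL(n,\Z),\epsilon)$.
\end{definition}

For dilations of the circle, the setting of Glasner's theorem \cite{gl}, the corresponding number is $\epsilon^{-2+o(1)}$. The lower bound is due to Berend and Peres \cite{bp}, and the upper bound to Alon and Peres \cite{ap}. On $\T^n$, Kelly and L\^e \cite{kl} obtained the exponent $3n^2$ for the semigroup of all integer matrices. Dong \cite{d1} proved that $SL(n,\Z)$ has the Glasner property, by showing that $k_n(\epsilon)$ is finite. His bound, in the form recorded in \cite{bf}, is
$$k_n(\epsilon)\ll_\delta\epsilon^{-4n-\delta}\qquad\text{for every }\delta>0.$$
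He extended the qualitative statement to Zariski dense subgroups in \cite{d2}. Bulinski and Fish \cite{bf} proved $k(\Gamma,\epsilon)\le\epsilon^{-C_\Gamma}$, with an unspecified exponent, for finitely generated irreducible groups with connected Zariski closure. Related qualitative results have recently appeared in \cite{fs,ks}.

We replace $4n$ by an exponent within a bounded distance of the true one. The sharper half of our result uses the following form of the Kakeya conjecture, in which a \emph{$\rho$-tube} is the Euclidean $\rho$-neighbourhood of a unit segment.

\begin{itemize}
\item[$(K_n)$] For every $\delta>0$, any $N$ $\rho$-tubes in a unit ball of $\R^n$ with $\rho$-separated directions have a union of volume $\gg_\delta N\rho^{n-1+\delta}$.
\end{itemize}

This is a theorem of C\'ordoba \cite{co} for $n=2$, and of Wang and Zahl \cite[Theorem 1.2]{wz} for $n=3$. According to \cite[Section 1]{ku}, a recent manuscript of OpenAI proves the local smoothing conjecture in all dimensions, which would give $(K_n)$ for all $n$. We have not examined that manuscript, so we keep $(K_n)$ as a hypothesis when $n\ge4$. It is used only in part (2) of the next theorem.

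\begin{theorem}\label{main}
Let $n\ge2$ and $\delta>0$.
\begin{itemize}
\item[(1)] Unconditionally, $k_n(\epsilon)\ll\epsilon^{-2n}$ and
$$\epsilon^{-(n+1)}\ll k_n(\epsilon)\ll_\delta\epsilon^{-\left(n+2+\frac2{n-1}\right)-\delta}.$$
\item[(2)] If $(K_n)$ holds, in particular if $n\le3$, then
$$k_n(\epsilon)\ll_\delta\epsilon^{-\left(n+1+\frac1{n-1}\right)-\delta}.$$
\end{itemize}
\end{theorem}

On $\T^3$, for example, the exponent lies between $4$ and $9/2$, where the earlier bound was $12$. Thin groups obey the same estimates, with exponents that do not depend on the group.

\begin{corollary}\label{thin}
If $\Gamma<SL(n,\Z)$ is Zariski dense in $SL(n,\R)$, then there is $c_\Gamma>0$ such that $k_n(\epsilon)\le k(\Gamma,\epsilon)\le k_n(c_\Gamma\epsilon)$ for all $\epsilon$.
\end{corollary}

In the setting of Kelly and L\^e, both $(K_n)$ and $\delta$ can be dropped. The same is true for $SL(n,\Z)$ when the points are rational with at most exponentially large denominators.

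\begin{theorem}\label{endo}
There is $C$ such that the following hold for every $A\subset\T^n$ with $\#A\ge C\epsilon^{-\left(n+1+\frac1{n-1}\right)}$.
\begin{itemize}
\item[(1)] Some integer matrix of nonzero determinant maps $A$ onto an $\epsilon$-dense set.
\item[(2)] If every point of $A$ has order at most $\exp(1/\epsilon)$, the matrix can be taken in $SL(n,\Z)$.
\end{itemize}
Neither statement is true with an exponent smaller than $n+1$.
\end{theorem}

\subsection{Torsion-free subsets and almost dense images}

The lower bound $\epsilon^{-(n+1)}$ comes from rational points. Without torsion, a constant multiple of this many points always suffices, and for $n\ge3$ far fewer do.

\begin{theorem}\label{free}
There is $C$ with the following property. Suppose that $A\subset\T^n$ generates a torsion-free group and
$$\#A\ge C\epsilon^{-\left(n+n/2^{n-1}\right)}.$$
Then every Zariski dense subgroup of $SL(n,\Z)$ contains a $\gamma$ for which $\gamma A$ is $\epsilon$-dense.
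\end{theorem}

Every $\epsilon$-dense set has $\gg\epsilon^{-n}$ points, so this exponent is exponentially close to the best possible as $n$ grows.

If a small part of the torus may stay uncovered, we find the exact order of magnitude for arbitrary sets. Let $k_n(\epsilon,\sigma)$ be the least $k$ such that every set of at least $k$ points has an image under $SL(n,\Z)$ whose closed $\epsilon$-neighbourhood has measure at least $1-\sigma$.

\begin{theorem}\label{almost}
For $0<\epsilon\le\sigma\le1/4$ we have $k_n(\epsilon,\sigma)\asymp\sigma^{-1}\epsilon^{-n}$.
\end{theorem}

\subsection{Remarks about the method}

The quantitative results of \cite{kl,d1,bf} rest on the second moment method of \cite{ap}. We first put that method in an optimal form. This gives Theorem \ref{almost}, but only the exponent $2n$ for $k_n(\epsilon)$. To go further, we apply it at a scale finer than $\epsilon$. If every image of $A$ has a hole of size $\epsilon$, these holes pull back to tubes, or to cosets of finite subgroups, in many directions. A Kakeya estimate then shows that they occupy more volume than the second moment allows.

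The use of finite field Kakeya sets to choose a superlattice that turns an almost covering into a covering is due to Ordentlich, Regev and Weiss \cite{orw}, who studied lattice coverings by convex bodies. Proposition \ref{hecke} adapts their idea. Theorem \ref{free} borrows from Rogers \cite{ro} the device of squaring the uncovered measure each time a dimension is added.

\section{Some general results}

The first lemma converts a covering by translates of a convex body into an $\epsilon$-dense image.

\begin{lemma}\label{basis}
There is $C_0\ge1$ with the following property. Let $\Lambda\subset\R^n$ be a lattice, $P$ a symmetric convex body and $T>0$, and suppose $\Lambda\cap TP=\{0\}$. Then there is a linear map $L$ with $\det L>0$, $L\Lambda=\Z^n$ and $LP\subset[-C_0/T,C_0/T]^n$.
\end{lemma}

\begin{proof}
By John's theorem there is a Euclidean norm $|\cdot|_*$ whose unit ball $E$ satisfies $E\subset P\subset\sqrt nE$. Nonzero vectors of $\Lambda$ have norm greater than $T$. By Hermite's reduction theorem, $\Lambda$ has a basis $b_1,\dots,b_n$ with $\prod|b_i|_*\le C\operatorname{covol}_*(\Lambda)$, and we may take it positively oriented. If $x=\sum x_ib_i\in P$, then Cramer's rule and Hadamard's inequality give $|x_i|\le C|x|_*/|b_i|_*\le C\sqrt n/T$. Let $L$ send $b_1,\dots,b_n$ to the standard basis.
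\end{proof}

Next is Dvir's theorem \cite{dv}, in a version for half of the directions. We include his proof.

\begin{lemma}\label{dvir}
Let $r$ be a prime and $K\subset\F_r^n$. Suppose $K$ contains a line with direction $(v,1)$ for at least $r^{n-1}/2$ vectors $v\in\F_r^{n-1}$. Then $\#K\ge c_0r^n$, where $c_0=2^{-n}/n!$.
\end{lemma}

\begin{proof}
Let $m=\lceil r/2\rceil-1$. If $\#K<c_0r^n\le\binom{m+n}{n}$, some nonzero polynomial $f$ of degree at most $m$ vanishes on $K$. As $m<r$, its restriction to each line in $K$ is the zero polynomial. So the top homogeneous part $f_0$ of $f$ satisfies $f_0(v,1)=0$ for at least $r^{n-1}/2$ vectors $v$. But $f_0(\cdot,1)$ is a nonzero polynomial of degree at most $m$, and has at most $mr^{n-2}<r^{n-1}/2$ zeros.
\end{proof}

Frequencies $\xi\in\Z^n$ are row vectors. Put $e(t)=\exp(2\pi it)$ and $\widehat A(\xi)=\sum_{a\in A}e(\xi a)$. The following inequality is of a standard type; compare \cite{bmv}.

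\begin{lemma}\label{fourier}
Let $Q=\prod_{i=1}^n[-\rho_i,\rho_i]$ with $0<\rho_i\le1/2$, and let $W$ be the set of nonzero $\xi\in\Z^n$ with $|\xi_i|\le3n/\rho_i$ for all $i$. Every set $A\subset\T^n$ of $k$ points satisfies
$$\vol\big(\T^n\setminus(A+Q)\big)\le\frac9{k^2}\sum_{\xi\in W}|\widehat A(\xi)|^2.$$
\end{lemma}

\begin{proof}
Let $M_i=\lceil n/\rho_i\rceil$ and $u_i(t)=\sum_{|m|<M_i}(M_i-|m|)e(mt)$. By Parseval's identity, $\int u_i^2\ge2M_i^3/3$ and $\int4\sin^2(\pi t)u_i(t)^2dt=2M_i$. Since $\sin\pi\rho_i\ge2\rho_i$, the probability density $w_i=u_i^2/\int u_i^2$ satisfies
$$\int_\T\sin^2(\pi t)w_i(t)\,dt\le\frac3{4M_i^2}\le\frac{\sin^2\pi\rho_i}{2n}.$$
Define
$$\phi(x)=\Big(1-\sum_{i=1}^n\frac{\sin^2\pi x_i}{\sin^2\pi\rho_i}\Big)\prod_{i=1}^nw_i(x_i).$$
Then $\phi\le0$ outside $Q$, $\int\phi\ge1/2$ and $\int|\phi|\le3/2$. Its degree in $x_i$ is at most $2M_i-1\le3n/\rho_i$. The function $F(y)=\sum_{a\in A}\phi(y-a)$ is therefore nonpositive outside $A+Q$, has mean at least $k/2$, and has variance at most $\frac94\sum_{\xi\in W}|\widehat A(\xi)|^2$. Apply Chebyshev's inequality.
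\end{proof}

The last two results are needed only for Theorem \ref{free} and Corollary \ref{thin}. The first is a consequence of the Benoist--Quint orbit closure theorem, and the second is strong approximation.

\begin{theorem}[\cite{bq}; see {\cite[Section 4]{d2}}]\label{orbit}
Let $\Gamma<SL(n,\Z)$ be Zariski dense. If no nontrivial integer combination of $x_1,\dots,x_d\in\T^n$ is a torsion point, then $\{(\gamma x_1,\dots,\gamma x_d):\gamma\in\Gamma\}$ is dense in $(\T^n)^d$.
\end{theorem}

\begin{theorem}[\cite{mvw,we}]\label{strong}
Let $\Gamma<SL(n,\Z)$ be Zariski dense. Then some finite index subgroup $\Gamma^*$ of $SL(n,\Z)$ has the same image as $\Gamma$ in $SL(n,\Z/q\Z)$ for every $q$.
\end{theorem}

\section{Averaging over $SL(n,\Z)$}

Fix a set $A\subset\T^n$ of $k$ points and an integer $M\ge1$. As in \cite{ap,kl,d1}, let
$$h_d=\#\{(a,b)\in A^2:d(a-b)=0\}.$$
Let $q$ be a positive multiple of $M!$ that annihilates every torsion point of $A-A$. For $\eta\in(\Z/q\Z)^n$ put
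$$S(\eta)=\sum_{\substack{a,b\in A\\ a-b\text{ torsion}}}e(\eta(a-b)).$$
Splitting $A$ into classes modulo torsion writes $S$ as a sum of squared absolute values, so $S\ge0$. For $g\mid q$ let
$$O_g=\{\eta:\gcd(\eta_1,\dots,\eta_n,q)=g\},\qquad m_g=q^{-n}\sum_{\eta\in O_g}S(\eta)\ge0.$$
Let $d\mid q$. Summing $S$ over the subgroup $d(\Z/q\Z)^n$ gives
\begin{equation}\label{hd}
h_d=d^n\sum_{g:\ d\mid g\mid q}m_g.
\end{equation}
In particular,
\begin{equation}\label{mass}
\sum_{g\mid q}m_g=k,\qquad g^nm_g\le h_g\le k^2.
\end{equation}
The first identity in \eqref{mass} will take the place of termwise estimates for Ramanujan sums. We write $g(\xi)$ for the greatest common divisor of the entries of a nonzero $\xi\in\Z^n$.

\begin{proposition}\label{average}
Let $W$ be a set of nonzero integer vectors with $|\xi|\le M$. There is $\gamma\in SL(n,\Z)$ such that
$$\sum_{\xi\in W}|\widehat{\gamma A}(\xi)|^2\le1+2\sum_{\xi\in W}g(\xi)^nm_{g(\xi)}.$$
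\end{proposition}

\begin{proof}
The group $SL(n,\Z)$ maps onto $SL(n,\Z/q\Z)$, which is transitive on each $O_g$. Moreover
$$\#O_g=(q/g)^n\prod_{p\mid q/g}(1-p^{-n})\ge\tfrac12(q/g)^n,$$
where $p$ runs over primes. Each $\xi\in W$ reduces to an element of $O_{g(\xi)}$. So the mean of $S(\xi\gamma)$ over $SL(n,\Z/q\Z)$ is at most $2g(\xi)^nm_{g(\xi)}$, and some $\gamma_1\in SL(n,\Z)$ satisfies
$$\sum_{\xi\in W}S(\xi\gamma_1)\le2\sum_{\xi\in W}g(\xi)^nm_{g(\xi)}.$$

It remains to deal with the differences of infinite order. A rational vector space is not a finite union of proper subspaces. Hence there is a row vector $w\in\Z^n$, proportional to none of the vectors $\xi\gamma_1$ with $\xi\in W$, such that $wx$ is irrational for every $x\in A-A$ of infinite order. For the same reason there is a column vector $v\in\Z^n$ with $wv=0$ and $\xi\gamma_1v\ne0$ for all $\xi\in W$.

For $t\in\Z$, the matrix $\gamma(t)=\gamma_1(I+tq\,vw)$ lies in $SL(n,\Z)$, and
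$$e(\xi\gamma(t)x)=e(\xi\gamma_1x)\,e\big(tq(\xi\gamma_1v)(wx)\big).$$
For $x\in A-A$, the last factor equals $1$ if $x$ is torsion, and has Ces\`aro mean $0$ in $t$ otherwise. So the Ces\`aro mean of $\sum_{\xi\in W}|\widehat{\gamma(t)A}(\xi)|^2$ is $\sum_{\xi\in W}S(\xi\gamma_1)$, and a suitable $\gamma(t)$ has the required property.
\end{proof}

\begin{corollary}\label{cube}
For $0<\rho\le1/2$ there is $\gamma\in SL(n,\Z)$ such that
$$\vol\big(\T^n\setminus(\gamma A+[-\rho,\rho]^n)\big)\ll\frac1{k\rho^n}.$$
\end{corollary}

\begin{proof}
Take $M=\lfloor3n/\rho\rfloor$. At most $(3M/g)^n$ nonzero vectors with $|\xi|\le M$ have $g(\xi)=g$. By \eqref{mass}, the bound in Proposition \ref{average} is at most $1+2(3M)^nk$. Now use Lemma \ref{fourier}.
\end{proof}

We also need boxes with one short side. For these, differences of small order contribute an extra term.

\begin{corollary}\label{box}
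Let $r\ge2$ be an integer and $Q=[-r^{-1},r^{-1}]^{n-1}\times[-r^{-2},r^{-2}]$. Suppose that for each $a\in A$ there are at most $R$ points $b\in A$ for which $b-a$ has order at most $3nr^2$. Then there is $\gamma\in SL(n,\Z)$ such that, for every $\delta>0$,
$$\vol\big(\T^n\setminus(\gamma A+Q)\big)\ll_\delta\frac{r^{n+1}(kr)^\delta+rR}{k}.$$
\end{corollary}

\begin{proof}
Take $M=3nr^2$, and $W$ as in Lemma \ref{fourier}. By that lemma and Proposition \ref{average}, it suffices to show that
\begin{equation}\label{goal}
\sum_{\xi\in W}g(\xi)^nm_{g(\xi)}\ll_\delta k\big(r^{n+1}(kr)^\delta+rR\big).
\end{equation}
If $(\xi_1,\dots,\xi_{n-1})\neq0$, then $g(\xi)\le3nr$. For each $g\le 3nr$ there are $\ll r^{n+1}g^{-n}$ vectors in $W$ with $g(\xi)=g$. By \eqref{mass}, these vectors contribute $\ll r^{n+1}k$.

The other vectors are $(0,\dots,0,\pm g)$ with $1\le g\le M$, and they contribute at most $2\sum_{g\le M}h_g$. A pair whose difference has order $d$ is counted $\lfloor M/d\rfloor$ times in $\sum_{g\le M}h_g$. Separating $d\le r$ from $r<d\le M$, we get
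$$\sum_{g\le M}h_g\le M\sum_{d\le r}\frac{h_d}d+\frac Mr\,kR.$$
By \eqref{hd},
$$\sum_{d\le r}\frac{h_d}d=\sum_{g\mid q}m_g\sum_{d\mid g,\ d\le r}d^{n-1}.$$
By the divisor bound and \eqref{mass}, the terms with $g\le kr$ add up to $\ll_\delta kr^{n-1}(kr)^\delta$. The remaining terms add up to at most $\sum_{g>kr}k^2g^{-2}r^n\le kr^{n-1}$. This proves \eqref{goal}.
\end{proof}

\section{Proofs}

In proving the upper bounds we may assume that $A$ is finite. Note that
$$\frac{n^2}{n-1}=n+1+\frac1{n-1},\qquad\frac{n(n+1)}{n-1}=n+2+\frac2{n-1}.$$

\subsection{Proof of Theorem \ref{almost} and of the lower bounds}\label{lower}

The upper bound in Theorem \ref{almost} is Corollary \ref{cube} with $\rho=\epsilon$.

For the lower bound we use the analogue of the Farey fractions, the standard example on the circle (see \cite{bp,ap}). Let $c$ be small and
$$N=\big\lfloor c(\sigma^{-1}\epsilon^{-n})^{1/(n+1)}\big\rfloor\le c/\epsilon.$$
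We may assume $N\ge1$, since otherwise $\sigma^{-1}\epsilon^{-n}\ll1$. Let $F_N$ be the set of points of order at most $N$. Every integer matrix maps $F_N$ into itself, and
$$\#F_N\ge\tfrac12\sum_{d\le N}d^n\gg\sigma^{-1}\epsilon^{-n}.$$

Put $m=\lceil7\sigma N\rceil\le3N$. Choose $m$ pairwise non-proportional primitive vectors $\xi\in\Z^n$ with $|\xi|\ll m^{1/n}$, and for each of them let
$$E_\xi=\Big\{y\in\T^n:\xi y\in\Big[\frac1{3N},\frac2{3N}\Big]\bmod1\Big\}.$$
The set $\xi F_N$ misses the interval $(0,1/N)$, so $E_\xi$ is at distance at least $1/(3nN|\xi|)$ from $F_N$. This exceeds $\epsilon$ if $c$ is small, because
$$(N|\xi|)^n\ll N^n(\sigma N+1)\le(c^{n+1}+c^n)\epsilon^{-n}.$$
The sets $E_\xi$ are pairwise independent, each of measure $1/(3N)$. With $\mu=m/(3N)\le1$, their union has measure at least $\mu-\mu^2/2\ge\mu/2>\sigma$. This proves Theorem \ref{almost}.

Taking $\sigma=\epsilon\le 1/4$, we obtain a set of $\gg\epsilon^{-(n+1)}$ points of order at most $1/\epsilon$ with no $\epsilon$-dense image under any integer matrix, once $\epsilon$ is small. This gives the lower bounds in Theorems \ref{main} and \ref{endo}. \qed

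\subsection{Proof of Theorem \ref{endo}}

We prove a more precise statement, in which the determinant is prescribed.

\begin{proposition}\label{hecke}
There are $C_1,C_2$ with the following property. If $r\ge C_1\epsilon^{-n/(n-1)}$ is a prime and $\#A\ge C_2r^n$, then some integer matrix of determinant $r$ maps $A$ onto an $\epsilon$-dense set.
\end{proposition}

\begin{proof}
Let $T=C_0/\epsilon$. Choose $C_1$ so large that $2T<r$ and $(5T)^n\le r^{n-1}/2$. Apply Corollary \ref{cube} with $\rho=1/(2r)$. If $C_2$ is large, it gives $\gamma\in SL(n,\Z)$ for which $U=\T^n\setminus(\gamma A+[-\rho,\rho]^n)$ has volume less than $c_0$. Let
$$K=\big\{z\in\F_r^n:z/r\notin\gamma A+[-1/r,1/r]^n\big\}.$$
The cubes $z/r+[-\rho,\rho)^n$ with $z\in K$ are disjoint and lie in $U$. Hence $\#K<c_0r^n$.

Put $P=[-2/r,2/r]^n$, and for $v\in\F_r^{n-1}$ put $\Lambda_v=\Z^n+\Z\,(v,1)/r$. A nonzero vector of $\Lambda_v\cap TP$ has the form $z/r$, where $z\in\Z^n$, $0<|z|\le2T<r$ and $z\equiv z_n(v,1)\pmod r$. Then $z_n\not\equiv0$, so $z$ determines $v$. There are at most $(5T)^n$ such $z$. Thus $\Lambda_v\cap TP=\{0\}$ for at least half of all $v$. By Lemma \ref{dvir}, for one of these $v$ the set $K$ contains no line with direction $(v,1)$.

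Any $y\in\T^n$ is within $1/(2r)$ of a point $z/r$, and some point $z+j(v,1)$ lies outside $K$. Therefore
$$\gamma A+\Lambda_v+P=\T^n.$$
Let $L$ be the map given by Lemma \ref{basis} for $\Lambda_v$, $P$ and $T$. Since $\Z^n$ has index $r$ in $\Lambda_v$, the map $L$ is an integer matrix of determinant $r$. Applying it to the last identity gives $L\gamma A+[-\epsilon,\epsilon]^n=\T^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endo}]
Let $X=C_1\epsilon^{-n/(n-1)}$, and suppose $\#A\ge2C_2(2X)^n$. Part (1) follows by taking any prime $r\in[X,2X]$.

For (2), note that $[X,2X]$ contains $\gg X/\log X$ primes, and that at most $1/(\epsilon\log X)$ of them divide the order of a given point of $A$. After enlarging $C_1$, this is at most half of them. So there are a prime $r\in[X,2X]$ and a subset $A'\subset A$ with $\#A'\ge\#A/2$ whose points all have order prime to $r$. Let $q$ be the least common multiple of these orders, and choose $r^*$ with $rr^*\equiv1\pmod q$.

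The matrix $\Delta=\operatorname{diag}(r^*,1,\dots,1)$ is injective on $A'$. By Proposition \ref{hecke}, there is an integer matrix $H$ of determinant $r$ such that $H\Delta A'$ is $\epsilon$-dense. Since $\det(H\Delta)\equiv1\pmod q$, some $\gamma\in SL(n,\Z)$ is congruent to $H\Delta$ modulo $q$. Then $\gamma A\supset H\Delta A'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The lower bound was proved in Section \ref{lower}. Call a set \emph{bad} if it has no $\epsilon$-dense image under $SL(n,\Z)$. Subsets, translates and $SL(n,\Z)$-images of bad sets are bad. Let $A$ be a bad set of $k$ points. We have to bound $k$, and we may assume that $\epsilon$ is small.

For every $\gamma\in SL(n,\Z)$, the complement of $\gamma A+[-\epsilon/2,\epsilon/2]^n$ contains a cube of side $\epsilon$. So Corollary \ref{cube} gives $k\ll\epsilon^{-2n}$.

For the other two bounds, put $T=C_0/\epsilon$, and fix a prime $r\asymp\epsilon^{-n/(n-1)}$ with
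$$4T<r,\qquad 2T(8T/r)^{n-1}\le1/2.$$
Write points of $\R^n$ as $(x,t)\in\R^{n-1}\times\R$. Let
$$\Omega=\{\omega\in\R^{n-1}:\|j\omega\|>4T/r\text{ for all integers }1\le j\le2T\}.$$
This set is $\Z^{n-1}$-periodic. By the choice of $r$, it fills at least half of the unit cube.

\begin{lemma}\label{tube}
Let $B$ be bad and $\omega\in\Omega$. There is $y_\omega\in[0,1)^{n-1}$ such that the projection to $\T^n$ of
$$Z_\omega=\{(x,t):-1\le t\le2,\ |x-y_\omega-t\omega|\le4/r\}$$
is disjoint from $B$.
\end{lemma}

\begin{proof}
Let $P=\{(x,t):|t|\le2,\ |x-t\omega|\le4/r\}$. As $\omega\in\Omega$ and $4T<r$, we have $\Z^n\cap TP=\{0\}$. Lemma \ref{basis} gives $L\in SL(n,\Z)$ with $LP\subset[-\epsilon,\epsilon]^n$. Since $LB$ is not $\epsilon$-dense, some point $(x_0,t_0)$ with $0\le t_0<1$ projects outside $B+P$. So the projection of $(x_0,t_0)+P$ misses $B$. Translate $x_0$ by an integer vector so that $y_\omega=x_0-t_0\omega$ lies in $[0,1)^{n-1}$. Then $Z_\omega\subset(x_0,t_0)+P$.
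\end{proof}

\begin{proof}[Proof of part (2)]
By Corollary \ref{cube}, there is an image $B=\gamma A$ for which $U=\T^n\setminus(B+[-1/r,1/r]^n)$ has volume $\ll r^n/k$. For $\omega\in\Omega\cap[0,1]^{n-1}$, apply Lemma \ref{tube} and consider the segment
$$\ell_\omega=\{(y_\omega+t\omega,t):0\le t\le1\}\subset[0,2]^n.$$
Every point within $2/r$ of $\ell_\omega$ lies in $Z_\omega$. So the $1/r$-neighbourhood of $\ell_\omega$ projects into $U$, and it contains a $1/r$-tube.

Since $\Omega\cap[0,1]^{n-1}$ has measure at least $1/2$, we can choose $\gg r^{n-1}$ of these tubes with $1/r$-separated directions. By pigeonholing, we may assume that they lie in one unit ball. By $(K_n)$, their union has volume $\gg_\delta r^{-\delta}$. The projection of a unit ball to $\T^n$ has bounded multiplicity, so $\vol(U)\gg_\delta r^{-\delta}$. Hence $k\ll_\delta r^{n+\delta}$ for every $\delta>0$, as required.
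\end{proof}

To avoid $(K_n)$, we let $\omega$ be as large as $r$. The tubes then wind many times around the torus, and they meet a family of equally spaced slices along lines over $\F_r$.

\begin{proof}[Proof of the remaining bound in part (1)]
As $\epsilon$ is small, $3nr^2\le\exp(1/\epsilon)$. For $a\in A$, the points of $A-a$ of order at most $3nr^2$ form a bad set. By Theorem \ref{endo}(2), there are $\ll r^n$ of them. So Corollary \ref{box} applies with $R\ll r^n$. With $Q$ as in that corollary, we get an image $B=\gamma A$ such that $U=\T^n\setminus(B+Q)$ satisfies
\begin{equation}\label{small}
\vol(U)\ll_\delta r^{n+1}(kr)^\delta/k.
\end{equation}
We claim that $\vol(U)\ge c_0$. Together with \eqref{small}, this gives $k^{1-\delta}\ll_\delta r^{n+1+\delta}$ for every $\delta>0$, which is the desired bound.

Let $U_t=\{x\in\T^{n-1}:(x,t)\in U\}$. Fix $s\in\Omega\cap[0,1)^{n-1}$ and $\tau\in[0,1/r)$. Identify $\F_r$ with $\{0,\dots,r-1\}$, and put $t_j=\tau+j/r$ for $j\in\F_r$. For each $j$, the cubes
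$$I(z,j)=t_js+\frac zr+\Big[-\frac1{2r},\frac1{2r}\Big)^{n-1},\qquad z\in\F_r^{n-1},$$
partition $\T^{n-1}$. Let
$$K_\tau=\{(z,j)\in\F_r^n:I(z,j)\subset U_{t_j}\}.$$

Take any $v\in\{0,\dots,r-1\}^{n-1}$. Then $\omega=s+v$ lies in $\Omega$, and $|\omega|\le r$. Let $y_\omega$ be given by Lemma \ref{tube} for $B$, and choose $z_v\in\Z^{n-1}$ with $|y_\omega+\tau v-z_v/r|\le1/(2r)$. We have
$$y_\omega+t_j\omega=t_js+(y_\omega+\tau v)+\frac{jv}r.$$
So each point of $I(z_v+jv,j)$ has a lift $x$ with $|x-y_\omega-t_j\omega|\le1/r$. For $(x',t')\in Q$ it follows that
$$|x+x'-y_\omega-(t_j+t')\omega|\le\frac1r+\frac1r+\frac{|\omega|}{r^2}\le\frac3r.$$
Thus $(x,t_j)+Q\subset Z_\omega$, and so $(x,t_j)$ projects into $U$. We have shown that $K_\tau$ contains the line $\{(z_v+jv,j):j\in\F_r\}$.

Since $v$ was arbitrary, Lemma \ref{dvir} gives $\#K_\tau\ge c_0r^n$. Each cube $I(z,j)$ has volume $r^{1-n}$, so
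$$\sum_{j=0}^{r-1}\vol_{n-1}(U_{\tau+j/r})\ge c_0r.$$
Integrating over $\tau\in[0,1/r)$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{free}}

Let $G$ be the group generated by $A$, which is free abelian of finite rank. By Theorem \ref{orbit} applied to a basis of $G$, any homomorphism $G\to\T^n$ can be approximated on $A$, as closely as we like, by elements of the given subgroup. So it is enough to find a homomorphism $\theta:G\to\T^n$ with $\theta(A)$ being $\epsilon/2$-dense. Put
$$T=2C_0/\epsilon,\qquad N=8\cdot3^{n-1}T^n.$$
If $C$ is large, then $k=\#A\ge2nN^{1+2^{1-n}}$.

\medskip
\noindent\emph{Step 1: covering most of a circle.}
Choose a homomorphism $\psi:G\to\Z$ that is injective on $A$. For $(\alpha,t)$ uniform in $\T^2$, the points $t-\psi(a)\alpha$, $a\in A$, are uniform and pairwise independent. By Chebyshev's inequality, the probability that none of them is within $1/N$ of $0$ is at most $N/(2k)$. So we can fix $\alpha$ such that the set $U_0\subset\T$ of points at distance more than $1/N$ from $Y_0=\psi(A)\alpha$ has measure at most $N/(2k)$.

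\medskip
\noindent\emph{Step 2: repeated squaring.}
Let $\beta=(\beta_1,\dots,\beta_{n-1})$ be uniform in $[0,1)^{n-1}$. Define
$$Y_j=Y_{j-1}\cup(Y_{j-1}+\beta_j),\qquad U_j=U_{j-1}\cap(U_{j-1}+\beta_j).$$
Then $U_j$ is the set of points at distance more than $1/N$ from $Y_j$. Given $\beta_1,\dots,\beta_{j-1}$, the expectation of $\vol(U_j)$ is $\vol(U_{j-1})^2$. By Markov's inequality, with probability at least $3/4$ we have $\vol(U_j)\le4n\vol(U_{j-1})^2$ for all $1\le j\le n-1$. In that case
$$4n\vol(U_{n-1})\le\big(4n\vol(U_0)\big)^{2^{n-1}}\le(2nN/k)^{2^{n-1}}\le1/N,$$
and so $Y_{n-1}$ is $2/N$-dense in $\T$.

\medskip
\noindent\emph{Step 3: winding the circle into $\T^n$.}
In $\R\times\R^{n-1}$ consider
$$\Lambda=\{(m_0+m\cdot\beta,\,m):m_0\in\Z,\ m\in\Z^{n-1}\},\qquad P=[-2/N,2/N]\times[-1,1]^{n-1}.$$
As $2T<N$, a nonzero vector of $\Lambda\cap TP$ has $0<|m|\le T$ and $\|m\cdot\beta\|\le2T/N$. Such an $m$ exists with probability at most $(3T)^{n-1}\cdot4T/N=1/2$. We can therefore fix $\beta$ so that $\Lambda\cap TP=\{0\}$ and $Y_{n-1}$ is $2/N$-dense.

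Every point of $\R^n$ is congruent modulo $\Lambda$ to some $(t,u)$ with $u\in[0,1)^{n-1}$. Write $t\equiv y+\kappa\cdot\beta+t'\pmod1$, where $y\in Y_0$, $\kappa\in\{0,1\}^{n-1}$ and $|t'|\le2/N$. Both $(1,0)$ and $(\kappa\cdot\beta,\kappa)$ lie in $\Lambda$. Hence
$$(t,u)\equiv(y,0)+(t',u-\kappa)\pmod\Lambda,\qquad (t',u-\kappa)\in P.$$
This shows that $(Y_0\times\{0\})+\Lambda+P=\R^n$. Let $L$ be given by Lemma \ref{basis}, and put $v=L(1,0)\in\Z^n$. Then $\{yv:y\in Y_0\}$ is $\epsilon/2$-dense in $\T^n$. So $\theta(x)=\psi(x)\alpha v$ is the required homomorphism. \qed

\subsection{Proof of Corollary \ref{thin}}

The first inequality is trivial. For the second, let $\Gamma^*$ be as in Theorem \ref{strong}, and write $SL(n,\Z)$ as a finite union of cosets $H_i\Gamma^*$. Let $D\ge1$ bound the Lipschitz constants of the maps $H_i^{-1}$, and put $c_\Gamma=1/(2D)$. Let $A$ be a finite set with $\#A\ge k_n(c_\Gamma\epsilon)$. Then $H_i\gamma^*A$ is $c_\Gamma\epsilon$-dense for some $i$ and some $\gamma^*\in\Gamma^*$. Hence $\gamma^*A$ is $\epsilon/2$-dense.

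Write the group generated by $A$ as $F\oplus\Z x_1\oplus\dots\oplus\Z x_d$, where $F$ is its torsion subgroup, and let $q=\#F$. Choose $\gamma_1\in\Gamma$ with $\gamma_1\equiv\gamma^*\pmod q$. The group $\Gamma_q=\{\gamma\in\Gamma:\gamma\equiv I\pmod q\}$ has finite index in $\Gamma$, so it is Zariski dense. By Theorem \ref{orbit}, we can choose $\gamma_2\in\Gamma_q$ with $\gamma_2\gamma_1x_i$ arbitrarily close to $\gamma^*x_i$ for all $i$. On $F$, the maps $\gamma_2\gamma_1$ and $\gamma^*$ agree. So we can make them differ by at most $\epsilon/2$ on $A$, and then $\gamma_2\gamma_1A$ is $\epsilon$-dense. \qed

\section{Concluding remarks}

We have not determined the exact exponent of $k_n(\epsilon)$. Even with $(K_n)$, a gap of $1/(n-1)$ remains, and for $n=2$ our bounds are $\epsilon^{-3}\ll k_2(\epsilon)\ll\epsilon^{-4}$. We expect the sets $F_N$ to be essentially extremal.

\begin{conjecture}
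For every $n\ge2$, $k_n(\epsilon)\asymp\epsilon^{-(n+1)}$.
\end{conjecture}

Theorem \ref{free} proves the conjectured upper bound for sets generating a torsion-free group. Theorem \ref{almost} shows that it is exactly the right order for arbitrary sets if an uncovered set of measure $\epsilon$ is allowed. The general case seems to need another idea. The proof of Theorem \ref{main}(2) uses about $r^{n-1}$ tubes of volume about $\epsilon^n$, and they cannot fill a fixed proportion of the torus unless $r\gg\epsilon^{-n/(n-1)}$.

Theorem \ref{free} also suggests a higher dimensional form of the largest gap problem studied in \cite{krs}.

\begin{question}
For sets generating a torsion-free group, do $\epsilon^{-n-o(1)}$ points suffice?
\end{question}

\end{document}
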